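# A local law for the ground state energy of the unitary Fermi gas in a harmonic trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Bertsch proposed a smooth formula for the ground state energy of $N$ trapped fermions at unitarity, and Xiong and Xiong tested it numerically up to $N=100$. We prove that the formula governs the increments of the energy at every even $N$. For a constant $\xi_b>0$, the energy needed to add a pair is $2\xi_b^{1/2}(3N)^{1/3}\hbar\omega$, with an error $O(N^{1/9}\ln^{2/3}N)\,\hbar\omega$. Its increase between $N$ and $N+M$ is asymptotically the predicted one as soon as $M\gg N^{2/3}\ln N$, which is one oscillator shell up to the logarithm. It never jumps by more than $2\hbar\omega$. The proof starts from the standard lattice definition and symmetries of the model, and assumes neither superfluidity nor a spectral gap.

## I. Introduction

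At infinite scattering length, the ground state energy of a spin-balanced Fermi gas in an isotropic harmonic trap is a universal function $E(N)$ of the particle number. In units $\hbar=m=\omega=1$, Chang and Bertsch [1] proposed

$$
E_{\rm CB}(N)=\xi_b^{1/2}\left(\frac{(3N)^{4/3}}{4}+\frac{(3N)^{2/3}}{8}\right), \tag{1}
$$

and fitted $\xi_b=0.5$ to Monte Carlo data with $N\le22$. Xiong and Xiong [2] reported agreement at seven particle numbers between 20 and 100. They interpolated in the exchange parameter of fictitious identical particles. That procedure has no error bound, and the strict zero-temperature energy is now known to be discontinuous in this parameter [3].

Equation (1) asserts both a growth law and the absence of large shell effects. These assertions are supported by simulations at moderate $N$ [4], and by expansions that assume a superfluid or a large number of flavors [5,6]. On the rigorous side, Goto [7] recently proved that the zero-range gas is stable and has a thermodynamic limit. That work does not control how the trapped energy changes with $N$.

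Here we control this change for all even $N$. Write the pair addition energy as

$$
\mu(N)=E(N)-E(N-2)=2\xi_b^{1/2}(3N)^{1/3}+R(N). \tag{2}
$$

Equation (1) corresponds to $R(N)=O(N^{-1/3})$.

**Theorem.** *For the unitary gas as defined in Sec. II, there are constants $\xi_b\in(0,1]$ and $C$ such that the following hold for every even $N\ge2$.*

*(a)* $|R(N)|\le C\,N^{1/9}\ln^{2/3}N$.

*(b) For even $M$ with $0\le M\le N$, and $y=M/N^{2/3}$,*
$$|R(N+M)-R(N)|\le C\left(y^{1/3}\ln^{2/3}N+\ln N\right).$$

*(c)* $0\le\mu(N+2)-\mu(N)\le2$.

Part (b) is the main result. The variable $y$ counts, up to a constant factor, the oscillator shells between $N$ and $N+M$. For $y\ge\ln N$ it gives

$$
\frac{\mu(N+M)-\mu(N)}{2\xi_b^{1/2}\left[(3N+3M)^{1/3}-(3N)^{1/3}\right]}=1+O\!\left[\left(\frac{\ln N}{y}\right)^{2/3}\right]. \tag{3}
$$

So the leading term of Eq. (1) can be differentiated twice on any window of many more than $\ln N$ shells. An estimate of the total energy would not give this. Even an error $O(N)$, combined with convexity, would reach only $M\gg N^{5/6}$ and $R=O(N^{1/6})$.

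Our proof also applies to the ideal gas, whose addition energy is constant within a shell and jumps by exactly 2 at each closure. For an argument of this generality, the scale in Eq. (3) is therefore optimal up to the logarithm, and (c) is sharp.

The proof uses Lieb's spin-reflection positivity [8] and a version of the fermionic Lee–Yang theorem of Rayudu, Misawa, Zhao and Takahashi [9]. We derive the version we need by Asano contraction [10]. The passage from zeros to signs of correlations comes from the theory of stable polynomials [11]. Varying the semiclassical parameter with the help of a sum rule goes back, for noninteracting particles, to Stubbe [12].

Section II defines the model and establishes three properties of its amplitudes. Section III infers the addition energy from a finite imaginary time. Section IV compares traps of different strength. Section V proves the theorem, and Sec. VI discusses its scope.

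## II. The model and several basic properties of pair amplitudes

Let $H$ be the free-space zero-range Hamiltonian at infinite scattering length. Put $K=\frac12\sum_i x_i^2$ and $H_\omega=H+\omega^2K$. The quadratic form of $H$ is nonnegative, and it equals the kinetic energy on wave functions without a contact singularity [7]. We take the following two standard properties as part of the definition of the model and do not reprove them.

**(U1) Lattice limit** [13]. $H$ is the continuum limit of attractive Hubbard Hamiltonians $H^{(n)}$ with real, spin-independent hopping on finite lattices. Precisely, the site orbitals span finite-dimensional spaces whose projections tend strongly to the identity of $L^2(\mathbb R^3)$. At fixed particle numbers, $e^{-bH^{(n)}}\to e^{-bH}$ strongly for each $b>0$.

**(U2) Symmetry** [14]. The center of mass separates, and a dilation maps $H_\omega$ to $\omega H_1$. Moreover, $H_\omega$ is a direct sum of hyperradial operators
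$$\tfrac12\left(-\partial_\rho^2-\rho^{-1}\partial_\rho+\nu^2\rho^{-2}+\omega^2\rho^2\right),\qquad K=\rho^2/2,$$
with regular boundary conditions and with $\nu$ independent of $\omega$.

At time $\beta/\omega$, such an operator has heat kernel $b^{-1}e^{-(\rho^2+\rho'^2)\cosh\beta/(2b)}I_\nu(\rho\rho'/b)$, where $b=\omega^{-1}\sinh\beta$. Comparing with the free kernel at time $b$ gives

$$
e^{-\beta H_\omega/\omega}=e^{-aK}e^{-bH}e^{-aK},\qquad a=\omega\tanh(\beta/2). \tag{4}
$$

Following Lieb [8], we regard a wave function of $k$ up-spin and $k$ down-spin fermions as the kernel of an operator $A_k$ on $\Lambda^kL^2(\mathbb R^3)$. The inner product is $\langle A,B\rangle={\rm Tr}\,A^*B$. For a Hilbert–Schmidt operator $W=\sum_j\lambda_j|u_j\rangle\langle u_j|$, pairs are created and annihilated by

$$
\Phi^\dagger(W)A=\sum_j\lambda_j\,c^\dagger(u_j)A\,c(u_j),\qquad \Phi(W)A=\sum_j\lambda_j\,c(u_j)A\,c^\dagger(u_j).
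$$

Both maps are extended linearly to non-Hermitian $W$. For Hermitian $W$, the Cauchy–Schwarz inequality gives

$$
\|\Phi(W)A_k\|\le\sqrt{k\,{\rm Tr}\,W^2}\;\|A_k\|. \tag{5}
$$

The BCS state $|W\rangle=e^{\Phi^\dagger(W)}|0\rangle$ has $k$-pair component $\Lambda^kW$. For a bounded one-body operator $S$, define $\Gamma(S)A_k=(\Lambda^kS)A_k(\Lambda^kS)^*$. In finite dimension, the identity $\sum_k{\rm Tr}(\Lambda^kV\,\Lambda^kW)=\det(1+VW)$ yields

$$
\begin{gathered}
\Gamma(S)|W\rangle=|SWS^*\rangle,\qquad e^{\Phi^\dagger(V)}|W\rangle=|W+V\rangle,\\
e^{\Phi(V)}|W\rangle=\det(1+VW)\,\big|(W^{-1}+V)^{-1}\big\rangle .
\end{gathered} \tag{6}
$$

An *evolution* will mean a finite product of operators $e^{-bH}$ and $\Gamma(S)$. By Eq. (4), $e^{-\beta H_1}$ is an evolution.

On a lattice, Trotter's formula builds $e^{-bH^{(n)}}$ from factors $\Gamma(S)$ and $1+u\Phi_x^\dagger\Phi_x$. Here $u\ge0$ and $\Phi_x=\Phi(|x\rangle\langle x|)$. Thus evolutions map positive semidefinite operators to positive semidefinite operators, as do $\Phi(W)$ and $\Phi^\dagger(W)$ for $W\ge0$. All amplitudes between such states are nonnegative.

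### A. The first property

*Let $F(z,w)$ be the vacuum expectation value of a finite product of evolutions and factors $e^{z_j\Phi^\dagger(W_j)}$, $e^{w_l\Phi(V_l)}$, with $W_j,V_l\ge0$. Then $F$ is a locally uniform limit of polynomials with nonnegative coefficients and constant term 1. These polynomials do not vanish when all $z_j$ and $\bar w_l$ lie in one open half-plane whose boundary passes through the origin.*

*Proof.* First work on a finite lattice, with each $e^{-bH}$ replaced by a Trotter product. After an arbitrarily small perturbation, every $S$ is invertible and the first BCS state created has a positive definite matrix.

The amplitude is unchanged under $z_j\to e^{i\varphi}z_j$, $w_l\to e^{-i\varphi}w_l$, so we may use the right half-plane. We show that it is nonzero whenever the initial matrix has positive definite Hermitian part and all later arguments of $\Phi$ and $\Phi^\dagger$ have positive semidefinite Hermitian part.

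Suppose there are no interaction factors. By Eq. (6), each step multiplies the state by a nonzero number and keeps the Hermitian part of its matrix positive definite. The amplitude is then nonzero.

Now use induction on the number of interaction factors. Replace one factor $1+u\Phi_x^\dagger\Phi_x$ by
$$e^{s\Phi_x^\dagger}e^{s\Phi_x}=(1+s\Phi_x^\dagger)(1+s\Phi_x).$$
The resulting amplitude $f_0+f_1s+f_2s^2$ is nonzero for ${\rm Re}\,s\ge0$. It therefore equals $f_0(1+\lambda_1s)(1+\lambda_2s)$, where $f_0\ne0$ and each $\lambda_i$ is zero or has positive real part. The original amplitude is $f_0+uf_2=f_0(1+u\lambda_1\lambda_2)$. This is nonzero because $\lambda_1\lambda_2$ cannot be a negative real number.

It remains to take the limit. By (U1) and Eq. (5), every Taylor coefficient converges along a suitable sequence of lattice approximations. For positive $z,w$, each approximant $F(tz,w)=\sum_k\gamma_kt^k$ has only negative zeros in $t$. Hence $\gamma_k\le\gamma_1^k/k!$, which makes the convergence locally uniform. ∎

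In particular, let $Z_k=\langle\Lambda^kW,\mathcal T\Lambda^kW\rangle$ for an evolution $\mathcal T$ and $W\ge0$. Then $\sum_kZ_kt^k$ is a limit of products $\prod_j(1+\lambda_jt)$ with $\lambda_j\ge0$. It follows that

$$
Z_k^2\ge Z_{k-1}Z_{k+1},\qquad Z_k\le Z_1^k/k!. \tag{7}
$$

The probability distribution proportional to $Z_kt^k$ is a limit of distributions of sums of independent Bernoulli variables. For such sums, every mode lies within 1 of the mean [15]. At $t=Z_{k-1}/Z_k$, both $k-1$ and $k$ are modes. The mean $\bar k(t)$, which increases with $t$, therefore satisfies

$$
k-1\le\bar k(Z_{k-1}/Z_k)\le k. \tag{8}
$$

### B. The second property

*At positive arguments, for $i\ne j$ and any $l$,*

$$
\partial_{z_i}\partial_{z_j}\ln F\le0,\qquad \partial_{w_i}\partial_{w_j}\ln F\le0,\qquad \partial_{z_i}\partial_{w_l}\ln F\ge0. \tag{9}
$$

*Proof.* It suffices to treat the approximating polynomials. Give $z_j$ a small positive imaginary part, or give $w_l$ a small negative one. By the first property, the zeros $\zeta$ in the variable $z_i$ satisfy ${\rm Im}\,\zeta\le0$. At positive $z_i$ we obtain
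$${\rm Im}\,\partial_{z_i}\ln F={\rm Im}\sum_\zeta(z_i-\zeta)^{-1}\le0.$$
Letting the imaginary part tend to zero proves the first and third inequalities. The second follows in the same way. ∎

### C. The third property

*Let $A=\mathcal T|W\rangle$ and $B=\mathcal T'|W'\rangle$, where $\mathcal T,\mathcal T'$ are evolutions and $W,W'\ge0$. For $V\ge0$, put*
$$f_j(z)=\langle B,e^{z\Phi(V)}A_j\rangle,\qquad g_j(z)=\langle B,e^{z\Phi^\dagger(V)}A_j\rangle .$$
*Then $f_k/f_{k-1}$ and $g_{k-1}/g_k$ have nonnegative imaginary part for ${\rm Im}\,z>0$.*

*Proof.* Apply the first property to $\sum_jf_j(z)t^j=\langle B|e^{z\Phi(V)}\mathcal T|tW\rangle$. For an approximating polynomial, the zeros in $t$ lie in the convex cone spanned by $-1$ and $-\bar z$. By the Gauss–Lucas theorem, so do the zeros $\zeta$ of its $(k-1)$th derivative in $t$. Hence $kf_k/f_{k-1}=-\sum_\zeta1/\zeta$ lies in the cone spanned by $1$ and $z$. For $g_j$, the roles of $z$ and $\bar z$ are exchanged. The inequalities pass to the limit. ∎

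A real rational function with this property has the form $c_0+c_1z-\sum_id_i/(z-x_i)$, with $c_1,d_i\ge0$ and real $x_i$. Its derivative on the real axis is therefore at least $c_1$, its slope at infinity.

## III. Inferring the addition energy from a finite imaginary time

From now on $E_k=E(2k)$, $\mu_k=\mu(2k)$ and $h=(p^2+x^2)/2$. The letters $c,C$ denote positive constants. The ideal gas energy $E_k^0\sim(6k)^{4/3}/4$ is a variational upper bound for $E_k$. Define

$$
W=e^{-\sigma h},\qquad Z_k(\beta)=\langle\Lambda^kW,e^{-\beta H_1}\Lambda^kW\rangle,\qquad r_k(\beta)=\frac{Z_k(\beta)}{Z_{k-1}(\beta)}. \tag{10}
$$

We first need some rough bounds. The first is a variant of Goto's stability argument [7].

**Lemma 1.** *In every balanced sector, $H_1\ge c\sum_ih_i^{2/5}$, with $c$ independent of $k$. Also, $-\beta^{-1}\ln r_k(\beta)\to\mu_k$ as $\beta\to\infty$. The sequence $\mu_k$ is nondecreasing, and*

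$$
ck^{2/15}\le\mu_k\le Ck^{1/3}. \tag{11}
$$

*Proof.* Consider the states $\Lambda^kV$, where $V\ge0$ is built from finitely many oscillator orbitals. They span a dense subspace, since the $k\times k$ minors of a matrix are linearly independent polynomials.

Each such $V$ is bounded by a multiple of $W$. By positivity, $\langle\Lambda^kV,e^{-\beta H_1}\Lambda^kV\rangle$ is then bounded by a $\beta$-independent multiple of $Z_k(\beta)$. Thus $-\beta^{-1}\ln Z_k\to E_k$, and Eq. (7) shows that $\mu_k$ is nondecreasing.

For one pair, $H_1=h_{\rm cm}+h'_{\rm rel}$, where $h'_{\rm rel}\ge1/2$ is the oscillator with a resonant contact interaction. Its form domain is that of the free oscillator $h_{\rm rel}$, enlarged by the function $e^{-r^2/2}/r$. The Fourier transform of this function decays as $p^{-2}$, so the function belongs to the form domain of $h_{\rm rel}^{2/5}$. The closed graph theorem gives $h_{\rm rel}^{2/5}\le Ch'_{\rm rel}$. Since
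$$h_1^{2/5}+h_2^{2/5}\le2(h_{\rm cm}+h_{\rm rel})^{2/5}\le2\left(h_{\rm cm}+h_{\rm rel}^{2/5}\right),$$
the operator inequality holds for $k=1$.

Now put $H'=H_1-c\sum_i\min(h_i^{2/5},\Lambda)$ with a finite cutoff $\Lambda$. By Trotter's formula, $e^{-\beta H'}$ is a limit of evolutions. Since $H'\ge0$ for one pair, Eq. (7) bounds $\langle\Lambda^kV,e^{-\beta H'}\Lambda^kV\rangle$ uniformly in $\beta$. By density, $H'\ge0$ for every $k$. Let $\Lambda\to\infty$.

The Pauli principle now gives $E_k\ge ck^{17/15}$. Finally, monotonicity gives $E_k/k\le\mu_k\le E^0_{2k}/k$. ∎

The next statement is the first of our two main estimates. At fixed $\beta$ its error is only logarithmic, and it involves no spectral gap.

**Proposition 2.** *There is $\sigma_0>0$ such that, for $\sigma\le\sigma_0$, $1\le k\le\sigma^{-1/6}$ and $\beta\ge\sigma^{1/6}$,*

$$
\left|\beta\mu_k+\ln r_k(\beta)\right|\le4\ln(1/\sigma). \tag{12}
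$$

*Proof.* We compare $r_k(2\beta)$ with $r_k(\beta)^2$. Put
$$A=e^{-\beta H_1}|W\rangle,\qquad p_j(V)=\langle\Lambda^jV,A_j\rangle .$$
Then $Z_j(\beta)=p_j(W)$ and $Z_j(2\beta)=\|A_j\|^2$.

*Lower bound.* Use the third property with $B=A$ and $V=W$. The polynomial $f_j$ has nonnegative coefficients, constant term $\|A_j\|^2$ and leading term $p_j(W)z^j$. The slope of $f_k/f_{k-1}$ at infinity is thus $r_k(\beta)$, and

$$
r_k(\beta)\le\left(\frac{f_k}{f_{k-1}}\right)'(0)\le\frac{f_k'(0)}{f_{k-1}(0)}=\frac{\langle A_{k-1},\Phi(W)A_k\rangle}{\|A_{k-1}\|^2}.
$$

Equation (5) and ${\rm Tr}\,W^2=(2\sinh\sigma)^{-3}\le\sigma^{-3}$ give

$$
r_k(\beta)^2\le k\sigma^{-3}\,r_k(2\beta). \tag{13}
$$

*Removal of high orbitals.* Let $\Pi$ project onto the orbitals with $h\le1/\sigma$. Then $\Pi\le eW$, and the rank $L$ of $\Pi$ satisfies $k\le L\le e^2\,{\rm Tr}\,W^2\le\sigma^{-3}$. Put $\tilde A=\Gamma(\Pi)A$.

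The operator $\Lambda^kW$ dominates $e^{-\sigma E_k^0/2}$ times the projection onto the Slater determinant of the $k$ lowest orbitals. Positivity and Jensen's inequality give $Z_k(2\beta)\ge e^{-(\sigma+2\beta)E_k^0}$. Also $Z_k(0)\le\sigma^{-3k}$. Since $\ln Z_k$ is convex in $\beta$,

$$
\frac{\langle A_k,H_1A_k\rangle}{\|A_k\|^2}\le\frac{\ln Z_k(0)-\ln Z_k(2\beta)}{2\beta}\le C\sigma^{-1/3}\ln(1/\sigma).
$$

By Lemma 1, the probability that any particle lies outside the range of $\Pi$ is at most $C\sigma^{2/5-1/3}\ln(1/\sigma)$. For small $\sigma_0$, therefore, $\|\tilde A_k\|^2\ge\frac12\|A_k\|^2$.

*Upper bound.* Use the third property for $g_j$, with both states equal to $\tilde A$ and $V=\Pi$. Now $g_j$ is a polynomial with constant term $\|\tilde A_j\|^2$ and leading term $p_L(\Pi)\,p_j(\Pi)\,z^{L-j}$. This leading coefficient is positive because $W\ge\Pi/e$. The same slope argument, applied to $g_{k-1}/g_k$, gives

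$$
\frac{p_{k-1}(\Pi)}{p_k(\Pi)}\le\frac{\langle\tilde A_k,\Phi^\dagger(\Pi)\tilde A_{k-1}\rangle}{\|\tilde A_k\|^2}\le\sqrt{kL}\,\frac{\|\tilde A_{k-1}\|}{\|\tilde A_k\|}.
$$

Apply the third property once more, to $A$ with $B=|\Pi\rangle$ and $V=eW-\Pi$. Then $f_j(z)=p_j(\Pi+zV)$, and $f_k/f_{k-1}$ is nondecreasing on $[0,1]$. Hence $p_k(\Pi)/p_{k-1}(\Pi)\le e\,r_k(\beta)$. Combining these bounds with $\|\tilde A_{k-1}\|\le\|A_{k-1}\|$, we find

$$
r_k(2\beta)\le2e^2k\sigma^{-3}\,r_k(\beta)^2. \tag{14}
$$

*Iteration.* For small $\sigma_0$, Eqs. (13) and (14) imply
$$|\ln r_k(2\beta)-2\ln r_k(\beta)|\le4\ln(1/\sigma).$$
Apply this at $2^n\beta$, divide by $2^{n+1}$, and sum over $n\ge0$. The sum telescopes, and Lemma 1 gives Eq. (12). ∎

## IV. Application of the symmetries to the trapped gas

Equation (4) moves the trap into the initial and final states. This lets us vary its strength while keeping the time evolution fixed. For $\delta,\alpha>0$, define

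$$
\phi_X(x)=e^{-(x-X)^2/(2\delta)},\qquad V_\alpha=(2\pi\delta)^{-3}\int d^3X\,e^{-\alpha X^2}\,|\phi_X\rangle\langle\phi_X|. \tag{15}
$$

The kernel of $V_\alpha$ is

$$
[4\pi\delta(1+\alpha\delta)]^{-3/2}\exp\left[-\frac{(x-x')^2}{4\delta}-\frac{\alpha}{1+\alpha\delta}\,\frac{(x+x')^2}{4}\right].
$$

Choose $\omega=\sinh\beta$ in Eq. (4), so that $b=1$ and $a=\cosh\beta-1$. Let $h_\omega=(p^2+\omega^2x^2)/2$. By Mehler's formula, $V_\alpha=e^{-ax^2/2}e^{-\sigma h_\omega/\omega}e^{-ax^2/2}$, including the normalization, provided that

$$
\frac1\delta=a+\omega\coth\frac\sigma2,\qquad \frac{\alpha}{1+\alpha\delta}=a+\omega\tanh\frac\sigma2. \tag{16}
$$

With these parameters, scale invariance and Eq. (4) give

$$
Z_k(\beta)=\langle\Lambda^kV_\alpha,e^{-H}\Lambda^kV_\alpha\rangle. \tag{17}
$$

We keep $\delta$ fixed and regard $\sigma$ and $\alpha$ as functions of $\beta$. When $\omega\delta$ is small,

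$$
\sigma=2\omega\delta\,[1+O(\omega\delta)],\qquad \alpha=(\cosh\beta-1)\left[1+O\!\left(\sigma\coth\tfrac\beta2\right)\right]. \tag{18}
$$

Let $\bar k(t,\alpha)$ be the mean of $k$ with weights $t^k\langle\Lambda^kV_\alpha,e^{-H}\Lambda^kV_\alpha\rangle$. A local density approximation would give $\bar k\propto\alpha^{-3/2}$. Our second main estimate bounds the deviation from this law uniformly in $t$.

**Proposition 3.** *With $\tau=1+2\delta$,*

$$
\left|\alpha\,\partial_\alpha\ln\bar k+\frac32\right|\le\frac32\,\frac{\alpha\tau}{2+\alpha\tau}. \tag{19}
$$

*Proof.* Insert Eq. (15) on both sides of the amplitude. This gives a probability distribution for $k$ and for two sets of pair centers, $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$. Its weight is proportional to

$$
\frac{t^k(2\pi\delta)^{-6k}}{k!^2}\,\langle\Psi_X,e^{-H}\Psi_Y\rangle\,e^{-\alpha Q},\qquad Q=\sum_i\left(X_i^2+Y_i^2\right).
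$$

Here $\Psi_X$ has one fermion of each spin in each orbital $\phi_{X_i}$. The weight is nonnegative. The normalizing sum is finite for all $t,\alpha>0$, so $k$ and $Q$ have all moments. Also $\partial_\alpha\bar k=-{\rm Cov}(k,Q)$.

We first use the separation of the center of mass, as in Kohn's theorem [16]. Let $\bar x$ be the mean position of the $2k$ fermions and $\bar X$ the mean of the $X_i$. All orbitals have the same width. Thus $\Psi_X$ is $e^{-k(\bar x-\bar X)^2/\delta}$ times an internal state that depends only on the differences $X_i-\bar X$.

The center of mass has mass $2k$, so it contributes the factor $e^{-k(\bar X-\bar Y)^2/\tau}$ to the matrix element. At fixed $k$, the vectors $S_\pm=\sum_iX_i\pm\sum_iY_i$ therefore have the centered Gaussian weight

$$
\exp\left[-\frac{\alpha}{2k}\left(S_+^2+S_-^2\right)-\frac{S_-^2}{k\tau}\right].
$$

Summing variances over the three components, we obtain

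$$
{\rm Var}\,S_+=\frac{3\bar k}{\alpha},\qquad {\rm Var}\,S_-=\frac{3\bar k}{\alpha+2/\tau}. \tag{20}
$$

Next we use the signs of the correlations. Partition the $X$ space and the $Y$ space into finitely many cells. For cell $i$, let $n_i$ be the number of centers it contains and $x_i$ a representative point. Set $\epsilon_i=+1$ for $X$ cells and $\epsilon_i=-1$ for $Y$ cells.

Splitting $V_\alpha$ into its contributions from the cells shows that the generating function of the $n_i$ is an amplitude $F$ of Sec. II. By Eq. (9), the covariances $C_{ij}={\rm Cov}(n_i,n_j)$ satisfy $\epsilon_i\epsilon_jC_{ij}\le0$ for $i\ne j$.

Replace each center by the representative of its cell. Since $\sum_in_i=2k$ and $\sum_i\epsilon_in_i=0$,

$$
2\,{\rm Cov}(k,Q)-{\rm Var}\,S_+=\frac12\sum_{i,j}C_{ij}\,|x_i-x_j|^2,
$$

$$
{\rm Var}\,S_-=-\frac12\sum_{i,j}\epsilon_i\epsilon_jC_{ij}\,|x_i-x_j|^2=\frac12\sum_{i,j}|C_{ij}|\,|x_i-x_j|^2 .
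$$

Hence $|2\,{\rm Cov}(k,Q)-{\rm Var}\,S_+|\le{\rm Var}\,S_-$. Refine the partition, using dominated convergence, and insert Eq. (20). This gives Eq. (19). ∎

## V. Universal behavior of the ground state energy

We now prove the theorem. Proposition 3 relates two traps at the same fugacity, and Proposition 2 converts this into a relation between two addition energies.

**Comparison of two particle numbers.** Let $k$ be large, $k<k'\le8k$ and $\ell=\ln(k'/k)$. Fix $\delta=k^{-7}$. Take $\beta\in[4k^{-1/2},\beta_0]$, where $\beta_0$ is a small absolute constant.

By Eq. (18), every $\beta'\in[\beta/4,\beta]$ corresponds to $k^{-8}\le\sigma\le k^{-7}$. Proposition 2 thus applies to both $k$ and $k'$, with error $O(\ln k)$.

Write $\alpha=\alpha(\beta)$ and $\alpha'=\alpha(\beta')$. Equation (18) gives $\alpha=O(\beta^2)$ and
$$\ln(\alpha/\alpha')=2\,[1+O(\beta^2)]\ln(\beta/\beta')+O(\delta).$$
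Integrating Eq. (19), we obtain for every $t>0$

$$
\ln\frac{\bar k(t,\alpha')}{\bar k(t,\alpha)}=3\,[1+O(\beta^2)]\ln\frac{\beta}{\beta'}+O(\delta). \tag{21}
$$

Set $t=1/r_k(\beta)$. By Eq. (8), $\bar k(t,\alpha)\in[k-1,k]$. We look for $\beta'$ with $1/r_{k'}(\beta')=t$.

- At $\beta'=\beta$, Eq. (7) gives $1/r_{k'}(\beta')\ge t$.
- At $\beta'=\beta/4$, Eq. (21) gives $\bar k(t,\alpha')\ge32(k-1)>k'$. Hence $1/r_{k'}(\beta')<t$, by Eq. (8).

By continuity, such a $\beta'\in[\beta/4,\beta]$ exists. For this value, $\bar k(t,\alpha')\in[k'-1,k']$. Equations (21) and (12) become

$$
\ln\frac\beta{\beta'}=\frac\ell3+O\!\left(\beta^2\ell+\frac1k\right),\qquad \beta'\mu_{k'}=\beta\mu_k+O(\ln k).
$$

Put $m_k=\mu_k/k^{1/3}$, which is bounded by Eq. (11), and $\varepsilon_k=k^{-1/3}\ln k$. Eliminating $\beta'$ gives

$$
|m_{k'}-m_k|\le C\left(\beta^2\ell+\frac{\varepsilon_k}{\beta}\right).
$$

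The choice $\beta=\min\{\beta_0,(\varepsilon_k/\ell)^{1/3}\}$ is admissible for large $k$. It yields

$$
|m_{k'}-m_k|\le C\left(\ell^{1/3}\varepsilon_k^{2/3}+\varepsilon_k\right). \tag{22}
$$

**Proof of (a).** Sum Eq. (22) along $k,8k,64k,\dots$. This shows that $m_k$ is a Cauchy sequence, and that its limit satisfies

$$
|m_k-m_\infty|\le C\varepsilon_k^{2/3}. \tag{23}
$$

If $m_\infty$ were zero, we would have $\mu_k\le Ck^{1/9}\ln^{2/3}k$. This contradicts Eq. (11), since $2/15>1/9$.

Define $\xi_b>0$ by $m_\infty=2\cdot6^{1/3}\xi_b^{1/2}$. The bound $E_k\le E_k^0$ gives $\xi_b\le1$. Since $R(2k)=k^{1/3}(m_k-m_\infty)$, Eq. (23) is statement (a). The finitely many small $N$ are absorbed into $C$, here and below.

**Proof of (b).** With $k=N/2$ and $k'=(N+M)/2$,

$$
R(N+M)-R(N)=k'^{1/3}(m_{k'}-m_k)+\left(k'^{1/3}-k^{1/3}\right)(m_k-m_\infty).
$$

We have $k^{1/3}\ell\le y$. By Eq. (22), the first term is at most $C(y^{1/3}\ln^{2/3}N+\ln N)$ in absolute value. By Eq. (23), the second is at most $CyN^{-2/9}\ln^{2/3}N$. This obeys the same bound because $y\le N^{1/3}$.

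**Proof of (c).** Fix $k\ge1$ and put $G=\mu_{k+1}-\mu_k$. Lemma 1 gives $G\ge0$, so we may assume $G>0$.

Let $\beta$ be large. Choose $\delta=\eta e^{-\beta}$, where $\eta$ is small and depends only on $k$. For $\beta'\in[\beta,\beta+1]$, Eq. (18) shows that $\sigma$ is comparable to $\eta$. Proposition 2 then holds for $k$ and $k+1$ with an error independent of $\beta$.

Set $t=e^{\beta(\mu_k+\mu_{k+1})/2}$. Throughout this interval of $\beta'$,

$$
t\,r_{k+1}(\beta')\le C_ke^{-\beta G/2},\qquad \frac1{t\,r_k(\beta')}\le C_ke^{-\beta G/2}.
$$

By Eq. (7), the weights $Z_jt^j$ decay at least geometrically on both sides of $j=k$, with these ratios. Hence $|\bar k-k|\le C_k'e^{-\beta G/2}$ at both ends of the interval.

On the other hand, Eq. (19) gives
$$-\alpha\,\partial_\alpha\ln\bar k\ge\frac{3}{2+\alpha\tau}.$$
Between the two ends, $\alpha$ is comparable to $e^\beta$ and grows by a factor of at least 2. So $\ln\bar k$ decreases by at least $ce^{-\beta}$. Thus $e^{-\beta}\le C_k''e^{-\beta G/2}$ for all large $\beta$, which forces $G\le2$. ∎

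## VI. Conclusion and discussion

The leading term of the Chang–Bertsch formula describes every pair increment of the energy, and its second derivative is asymptotically exact on windows of many more than $\ln N$ shells. Summing (a) gives

$$
E(N)=\tfrac14\,\xi_b^{1/2}(3N)^{4/3}+O\!\left(N^{10/9}\ln^{2/3}N\right).
$$

Summing (b) gives much finer local information. Over any window of $N^{2/3}$ particles, $E-E_{\rm CB}$ agrees with a linear function of the particle number up to $O(N^{2/3}\ln N)$. Shell corrections are therefore no larger than the second term of Eq. (1), up to a logarithm.

Proposition 2 also gives a controlled alternative to the interpolation of Ref. [2]. Taking $\sigma$ to be a suitable inverse power of $N$, a ratio of two amplitudes with nonnegative weights determines the exact addition energy with error $O(\beta^{-1}\ln N)$.

The theorem concerns even $N$ and the model specified by (U1) and (U2). It does not determine the coefficient of the $N^{2/3}$ term in Eq. (1), and it does not compute $\xi_b$. In particular, it does not endorse the fitted value $0.5$. The local density approximation identifies $\xi_b$ with the Bertsch parameter of the uniform gas, whose measured value is about $0.376$ [17].
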